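\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\title{Convergence to the self-similar profile with minimal exponent\\ in the Oort--Hulst--Safronov coagulation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scaling hypothesis predicts that a coagulating system becomes self-similar as it approaches gelation. For the Oort--Hulst--Safronov equation with multiplicative kernel, a whole interval of self-similar solutions has been known since 2006, which raises the question of which one, if any, describes the Cauchy problem. We prove that compactly supported data, and more generally data with a rapidly varying tail, select the profile with minimal exponent $\tau_\infty\approx2.255$, rather than the classical value $5/2$. For exponential tails, the typical size carries an explicit logarithmic correction. We then determine all the domains of attraction: a scaling limit exists if and only if the initial tail is regularly or rapidly varying, with an admissible index. The results extend to a family of kernels covering every homogeneity larger than one. They rest on an exact reduction of the equation to a scalar ordinary differential equation.
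\end{abstract}

\section{Introduction}

This paper deals with the Oort--Hulst--Safronov coagulation equation, set for $t>0$ and $x>0$:
\begin{equation}\label{eq:OHS}
\partial_tf=-\partial_x\Big(f(t,x)\int_0^xyK(x,y)f(t,y)\,dy\Big)-f(t,x)\int_x^\infty K(x,y)f(t,y)\,dy .
\end{equation}
The kernel will always be
$$K(x,y)=\max(x,y)\,\min(x,y)^\beta,\qquad \beta>0,$$
and the initial datum will be a function $f_0\ge0$ such that
\begin{equation}\label{eq:data}
\int_0^\infty xf_0(x)\,dx=1,\qquad \int_0^\infty x^{1+\beta}f_0(x)\,dx<\infty .
\end{equation}
The model comes from astrophysics \cite{OH,Saf}. The unknown $f(t,x)$ is the density of particles of size $x$. Each particle grows continuously by sweeping up smaller ones, until a larger one absorbs it. The first condition in \eqref{eq:data} normalizes the mass, and the second concerns the moment whose order is the homogeneity of $K$.

The main example is $\beta=1$, which gives the multiplicative kernel $K(x,y)=xy$. Mass then escapes to infinite sizes in finite time, a phenomenon called gelation. We refer to \cite{Dub,LLW,BLL} for the Cauchy problem, for gelation, and for the link with Smoluchowski's equation. According to the scaling hypothesis \cite{vDE,Ley}, just before the gelation time $T$ one should have
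\begin{equation}\label{eq:ss}
f(t,x)\approx s(t)^{-\tau}\psi\big(x/s(t)\big),\qquad s(t)\to\infty .
\end{equation}
Our aim is to decide for which data this is true, and to identify $\tau$, $\psi$ and $s$. We first treat thin tails, which is the physically relevant situation, and then arbitrary ones.

Let us fix the notion of solution. We write
$$m(t,x)=\int_0^xyf\,dy,\qquad F(t,x)=\int_x^\infty yf\,dy,\qquad A(t,x)=\int_0^xy^{1+\beta}f\,dy,$$
as well as $M(t)=A(t,\infty)$ and $F_0=F(0,\cdot)$.

\begin{defi}
A \textbf{solution} on a time interval $J$ starting at $0$ is a measurable function $f\ge0$ such that $f(0,\cdot)=f_0$, the function $m$ is continuous on $J\times[0,\infty)$ with $m\le1$, and
\begin{equation}\label{eq:weak}
\partial_tm=-A\,(x^2f+F)
\end{equation}
in the sense of distributions.
\end{defi}

This is the usual weak form of \eqref{eq:OHS}, tested against the functions $x\int_x^\infty\zeta$ with $\zeta\in C_c^\infty(0,\infty)$. It implies that the mass $m(t,\infty)$ is nonincreasing.

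\begin{thm}\label{th:gel}
There exist $T\in(0,\infty)$ and a solution $f$ on $[0,T]$ with constant mass $1$, such that $M(t)$ is finite for $t<T$ and tends to $\infty$ as $t\to T$. Any other solution coincides with $f$ as long as both are defined, and has mass less than $1$ at all times $t>T$.
\end{thm}

From now on $f$ and $T$ are given by this theorem.

\subsection{With thin tails}

For Smoluchowski's equation with kernel $xy$, the Laplace transform shows that \eqref{eq:ss} holds with $\tau=5/2$ whenever the third moment is finite. Menon and Pego \cite{MP} characterized all the domains of attraction for that equation.

Less is known about \eqref{eq:OHS}. Lauren\c{c}ot \cite{L05} proved convergence to self-similarity for the constant kernel, and Bagland and Lauren\c{c}ot \cite{BL} constructed profiles for some other non-gelling kernels. The closest work to ours is \cite{L06}. There, for $K=xy$, Lauren\c{c}ot constructed self-similar solutions for all $\tau$ in an interval $[\tau_c,3)$. To our knowledge, it has remained open whether solutions of the Cauchy problem approach any of them.

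We will rebuild these profiles for every $\beta$ in Section~\ref{sec:profiles}, indexing them by $a\in(\beta,\infty]$. Let $q_a\in(0,1)$, $\tau_a$ and $\sigma_a$ be defined by
\begin{equation}\label{eq:exponents}
\frac{-\log(1-q_a)}{q_a}=\frac{1+1/\beta}{1+1/a},\qquad \tau_a=2+\frac{1-q_a}{q_a+1/a},\qquad \sigma_a=2+\beta-\tau_a .
\end{equation}
As $a$ goes from $\beta$ to $\infty$, the exponent $\tau_a$ decreases from $2+\beta$ to its minimal value $\tau_\infty=1+1/q_\infty$. The corresponding profile $\psi_a$ satisfies $\psi_a(\xi)\sim(\tau_a-2)\xi^{-\tau_a}$ as $\xi\to0$. It decays like $\xi^{-2-a}$ at infinity if $a<\infty$, while $\psi_\infty$ has compact support $[0,\xi_\infty]$.

We define the \textbf{typical size} $s(t)$ as the smallest solution of
\begin{equation}\label{eq:s}
s^\beta F(T,s)=\frac1{T-t},
\end{equation}
and the rescaled solution as
$$\widehat f(t,\xi)=(T-t)\,s(t)^{2+\beta}f\big(t,s(t)\xi\big).$$
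The existence of $s(t)$ for $t$ close to $T$ is part of the convergence statements below.

\begin{thm}\label{th:thin}
Assume that $f_0$ has compact support, or that $F_0(bx)/F_0(x)\to0$ as $x\to\infty$ for every $b>1$. Then
$$\int_0^\infty\xi^{1+\beta}\big|\widehat f(t,\xi)-\psi_\infty(\xi)\big|\,d\xi\to0\qquad\text{as }t\to T.$$
Moreover, the following holds with a constant $C>0$ depending on $f_0$.
\begin{enumerate}
\item[(i)] If $f_0$ has compact support, then
$$F(T,x)\sim Cx^{2-\tau_\infty}\ \text{ as }x\to\infty,\qquad s(t)\sim\big(C(T-t)\big)^{-1/\sigma_\infty},$$
and the right end of the support of $f(t,\cdot)$ is equivalent to $\xi_\infty s(t)$.
\item[(ii)] If $x^2f_0(x)/F_0(x)\sim bx^r$ as $x\to\infty$ for some $b,r>0$, then
$$s(t)\sim C\,(T-t)^{-1/\sigma_\infty}\,|\log(T-t)|^{\omega/r},\qquad \omega=\frac{1-q_\infty}{((1+\beta)q_\infty-1)^2}.$$
\end{enumerate}
\end{thm}

\begin{rmq}
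For $K=xy$ we have $1-q_\infty=e^{-2q_\infty}$, so that
$$\tau_\infty\approx2.255,\qquad 1/\sigma_\infty\approx1.342,\qquad\omega\approx0.577.$$
The datum $f_0(x)=e^{-x}$ falls under (ii) with $r=1$. For every $\beta$, the exponent $\tau_\infty$ is strictly smaller than the value $2+\beta/2$ given by the classical constant flux argument \cite{vDE}.
\end{rmq}

\subsection{With arbitrary tails}

We now make no assumption beyond \eqref{eq:data}. We say that a tail $F$ has \textbf{index} $a\in(0,\infty]$ if
$$\frac{F(bx)}{F(x)}\to b^{-a}\quad\text{as }x\to\infty,\quad\text{for every }b>1 .$$
By convention, a compactly supported tail has index $\infty$. The next theorem shows that each profile is selected by some data.

\begin{thm}\label{th:conv}
Assume that $F_0$ has index $a\in(\beta,\infty]$. Then $F(T,\cdot)$ has index $\tau_a-2$, and
$$\sup_{0<y\le\infty}\Big|\int_0^y\xi^{1+\beta}\big(\widehat f(t,\xi)-\psi_a(\xi)\big)\,d\xi\Big|\to0\qquad\text{as }t\to T.$$
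\end{thm}

Our last result says that there are no other cases of convergence, whatever scale is used. Let $\nu_t$ be the probability measure $x^{1+\beta}f(t,x)\,dx/M(t)$.

\begin{thm}\label{th:nec}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] For some function $\rho(t)>0$, the image of $\nu_t$ under $x\mapsto x/\rho(t)$ converges weakly, as $t\to T$, to a probability measure on $(0,\infty)$.
\item[(ii)] The tail $F_0$ has an index $a\in(\beta,\infty]$.
\end{enumerate}
\end{thm}

These two statements are modelled on the classification in \cite{MP}, but the outcome differs in one respect. Here no moment condition ensures convergence. A positive tail which is constant on intervals $[x_j,2x_j]$, with $x_j\to\infty$, has no index, however fast it decays.

The proofs use a Lagrangian coordinate in which \eqref{eq:OHS} can be integrated once in time, much as for Liouville's equation. Inverse distribution functions were already used for the constant kernel in \cite{L05}. We are not aware of an earlier appearance of the reduction in Lemma~\ref{lem:ode}. It requires $K$ to be linear in the larger size, so it does not cover the kernels $(xy)^\gamma$ with $\gamma<1$. Nor does it describe the solution after gelation.

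\section{Some preliminaries}

Below, $c$ and $C$ are positive constants which may change from line to line.

\subsection{A change of variables}

Let $F$ be the tail of a size distribution with mass $1$. For $n\in\R$, let $X(n)>0$ be the unique solution of $F(X)=e^{-n}X$. Then $X$ is an increasing homeomorphism from $\R$ onto $\{x>0:F(x)>0\}$. We set
$$u(n)=X(n)^\beta F(X(n)),\qquad U(n)=\int_{-\infty}^nu .$$
The tail is recovered from $u$ through
\begin{equation}\label{eq:XF}
X^{1+\beta}=e^nu,\qquad F(X)^{1+\beta}=e^{-\beta n}u .
\end{equation}
Thus $e^nu$ is increasing, while $e^{-\beta n}u$ is nonincreasing from $1$ to $0$. In particular $\log u$ is Lipschitz continuous, and
\begin{equation}\label{eq:k}
k:=\beta-(\log u)'\in[0,1+\beta],\qquad e^{-\beta n}u(n)=\exp\Big(-\int_{-\infty}^nk\Big).
\end{equation}
Since $dA=-x^\beta dF$, we get
\begin{equation}\label{eq:A}
(1+\beta)A(X(n))=\int_{-\infty}^nku=\beta U(n)-u(n),\qquad (1+\beta)M=\beta\int_\R u .
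\end{equation}
For the second identity, note that $u(n)\to0$ as $n\to\infty$ if either side is finite. Finally, wherever $X$ is locally bi-Lipschitz, \eqref{eq:XF} gives
\begin{equation}\label{eq:density}
\frac{x^2f(x)}{F(x)}=\frac{k(n)}{1+\beta-k(n)}\qquad\text{at }x=X(n),\text{ for a.e. }n.
\end{equation}
We denote by $X_0$, $u_0$ and $k_0$ the functions associated with $F_0$. By \eqref{eq:data}, $u_0$ is integrable and tends to $0$ at $\pm\infty$.

\begin{lem}\label{lem:index}
Let $a\in(0,\infty]$ and $\mu=(a-\beta)/(1+a)$, with $\mu=1$ if $a=\infty$. Then $F$ has index $a$ if and only if $u(n+r)/u(n)\to e^{-\mu r}$ as $n\to\infty$, for every $r$. This convergence is then locally uniform in $r$.
\end{lem}

\begin{proof}
By \eqref{eq:XF}, the condition on $u$ means that $y\mapsto X(\log y)$ is regularly varying with exponent $1/(1+a)$. If $F$ has compact support, then $X$ has a finite limit and this holds with $a=\infty$. Otherwise, $y\mapsto X(\log y)$ is the inverse of $x\mapsto x/F(x)$. An increasing homeomorphism of $(0,\infty)$ is regularly varying with exponent $p\in(0,\infty]$ if and only if its inverse is regularly varying with exponent $1/p$, where $p=\infty$ stands for rapid variation \cite[Sections~1.5.7 and~2.4]{BGT}. Local uniformity follows from \eqref{eq:k}.
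\end{proof}

The coordinate $n$ is useful because $F/x$ is constant along the growth of a particle.

\begin{lem}\label{lem:lagr}
Let $f$ be a solution with constant mass $1$ on a compact time interval. Then $u(t,n)$ is continuous, of class $C^1$ in $t$, and
\begin{equation}\label{eq:u}
\partial_tu=u\,(\beta U-u).
\end{equation}
\end{lem}

\begin{proof}
As $F=1-m$ is continuous, so is $X$. By \eqref{eq:weak}, the function $\ell=F/x$ belongs to $W^{1,1}_{loc}$ and satisfies
\begin{equation}\label{eq:transport}
\partial_t\ell+xA\,\partial_x\ell=0 .
\end{equation}
Take $\theta\in C_c(0,\infty)$ and $\Theta(l)=\int_0^l\theta$. Uniformly in time, $\Theta(\ell)$ is constant for small $x$ and vanishes for large $x$. Writing $X=X(t,-\log l)$, we obtain from the chain rule and the change of variables $l=\ell(t,x)$ that
$$\frac{d}{dt}\int_0^\infty\theta(l)X\,dl=\frac d{dt}\int_0^\infty\Theta(\ell)\,dx=-\int_0^\infty xA\,\theta(\ell)\,\partial_x\ell\,dx=\int_0^\infty\theta(l)\,XA(t,X)\,dl .$$
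Hence $\partial_tX=XA(t,X)$, first in distributions and then pointwise by continuity. We conclude by \eqref{eq:XF} and \eqref{eq:A}.
\end{proof}

\subsection{Reduction to an ordinary differential equation}

For $z>0$ we introduce
$$q(z)=\frac z{1+z},\qquad g(z)=\frac{(1+z)\log(1+z)}z-1,\qquad h(z)=1-\frac{\log(1+z)}z .$$
The functions $g$ and $h$ are increasing, smaller than $z/2$, and equivalent to $z/2$ at $0$. Moreover $g(\infty)=\infty$, $h(\infty)=1$, and
\begin{equation}\label{eq:gh}
zg'=h,\qquad g+h=\log(1+z),\qquad qg=\log(1+z)-q .
\end{equation}
For each $t\ge0$, let $\Psi(t,\cdot)$ solve
\begin{equation}\label{eq:Psi}
\partial_n\Psi=\beta\,\Psi\,g\big(u_0(n)\Psi\big),\qquad \Psi(t,-\infty)=t,
\end{equation}
and set $z(t,n)=u_0(n)\Psi(t,n)$. In the variable $\int_{-\infty}^nu_0$ this is a regular Cauchy problem, because $g(z)/z$ is smooth on $[0,\infty)$. So $\Psi$ is unique, and it is smooth and increasing in $t$. It is defined for all $n$ since $g(z)\le\log(1+z)$.

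\begin{lem}\label{lem:ode}
On any time interval starting at $0$, equation \eqref{eq:u} has exactly one continuous solution with $0<u\le e^{\beta n}$ and $u(0,\cdot)=u_0$, namely
$$u=\partial_t\log(1+z).$$
This solution is nondecreasing in $t$, satisfies \eqref{eq:k}, and for $t>0$,
\begin{equation}\label{eq:formula}
u(t,n)=\frac{q(z(t,n))}t\exp\Big(\beta\int_{-\infty}^nh(z)\Big),\qquad k(t,n)=\frac{k_0(n)}{1+z(t,n)} .
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be a solution, and define $\widetilde\Psi$ by $\widetilde\Psi(0,n)=0$ and $\partial_t\widetilde\Psi=\exp(\beta\int_0^tU)$. By \eqref{eq:u}, we have $\partial_t(\partial_t\widetilde\Psi/u)=\partial_t\widetilde\Psi$. Therefore $\partial_t\widetilde\Psi/u=1/u_0+\widetilde\Psi$, that is, $u=\partial_t\log(1+u_0\widetilde\Psi)$. It follows that
$$\partial_n\log\partial_t\widetilde\Psi=\beta\int_0^tu=\beta\log(1+u_0\widetilde\Psi).$$
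Multiply by $\partial_t\widetilde\Psi$ and integrate in time. Since $(zg)'=\log(1+z)$, this gives the differential equation in \eqref{eq:Psi}. As $U\le e^{\beta n}/\beta$, the condition at $-\infty$ also holds. Thus $\widetilde\Psi=\Psi$, which proves uniqueness.

Conversely, \eqref{eq:Psi} and its derivative in $t$ give
\begin{equation}\label{eq:Psit}
\Psi=t\exp\Big(\beta\int_{-\infty}^ng(z)\Big),\qquad \partial_t\Psi=\exp\Big(\beta\int_{-\infty}^n\log(1+z)\Big).
\end{equation}
Set $u=\partial_t\log(1+z)=u_0\,\partial_t\Psi/(1+z)$. Then $u(0,\cdot)=u_0$ and $\partial_t\log u=\beta U-u$. The first formula in \eqref{eq:formula} follows from \eqref{eq:gh} and \eqref{eq:Psit}. Next,
\begin{equation}\label{eq:z}
\partial_n\log z=\beta-k_0+\beta g(z),
\end{equation}
so that, by \eqref{eq:gh},
$$\partial_n\log u=\beta-k_0+\beta\log(1+z)-q\,(\beta-k_0+\beta g)=\beta-(1-q)k_0 .$$
This is the second formula. Since $u/u_0\to1$ as $n\to-\infty$, we obtain \eqref{eq:k}, and hence $u\le e^{\beta n}$. Lastly, $\beta U-u=\int_{-\infty}^nku\ge0$.
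\end{proof}

In the rest of the paper, $u$ denotes this solution.

\subsection{The profiles}\label{sec:profiles}

Fix $a\in(\beta,\infty]$, so that $\mu=(a-\beta)/(1+a)$ lies in $(0,1]$. Define $z_a$ and $\lambda$ by
$$\beta g(z_a)=\mu,\qquad \lambda=\beta h(z_a).$$
Using \eqref{eq:gh}, one checks that $q(z_a)$ is the number $q_a$ of \eqref{eq:exponents}, and that
\begin{equation}\label{eq:lambda}
\lambda=\beta-(\beta+\mu)(1-q_a),\qquad \tau_a=2+\frac{\beta-\lambda}{1+\lambda},\qquad\sigma_a=\frac{(1+\beta)\lambda}{1+\lambda}.
\end{equation}
As $\lambda$ increases with $a$, the exponent $\tau_a$ decreases. Also, $\tau_\infty-2=1/z_\infty<\beta/2$ because $g(z)<z/2$.

If $u_0$ were exactly $e^{-\mu n}$, equation \eqref{eq:z} would read
\begin{equation}\label{eq:Z}
Z'=Z\,\big(\beta g(Z)-\mu\big).
\end{equation}
Let $Z$ be a solution of \eqref{eq:Z} decreasing from $z_a$ to $0$, and set
$$V=-\frac{Z'}{\lambda(1+Z)}=\frac{(\beta+\mu)q(Z)-\beta\log(1+Z)}\lambda,\qquad W(n)=\int_{-\infty}^nV=\frac1\lambda\log\frac{1+z_a}{1+Z(n)} .$$
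The equilibria $z_a$ and $0$ are hyperbolic, with rates $\lambda$ and $-\mu$. Hence $V\sim Ce^{-\mu n}$ at $+\infty$, and we can translate $Z$ so that $V\sim e^{\lambda n}$ at $-\infty$. Differentiating and using \eqref{eq:gh}, we find
\begin{equation}\label{eq:V}
(\log V)'=\beta-\frac{\beta+\mu}{1+Z}=\big(\log q(Z)\big)'+\beta h(Z).
\end{equation}
It follows that
\begin{equation}\label{eq:wave}
V-V'/\lambda=V\,(\beta W-V),
\end{equation}
since both sides equal $V(\beta+\mu)(q_a-q(Z))/\lambda$.

As in \eqref{eq:XF}, we define $\xi(n)$, the tail $\Phi$ and the profile $\psi_a$ by
$$\xi(n)^{1+\beta}=e^nV(n),\qquad \Phi(\xi(n))^{1+\beta}=e^{-\beta n}V(n),\qquad \psi_a(\xi)=-\Phi'(\xi)/\xi .$$
By \eqref{eq:V}, we have $\xi'>0$. If $a<\infty$, then $\xi(\infty)=\infty$. If $a=\infty$, then $\xi_\infty:=\xi(\infty)$ is finite, and we extend $\Phi$ and $\psi_a$ by $0$. Formulas \eqref{eq:A} and \eqref{eq:density} hold for the profile, and yield the asymptotics of $\psi_a$ stated in the introduction.

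Equation \eqref{eq:wave} says that $(T-t)^{-1}V(n+\lambda^{-1}\log(T-t))$ solves \eqref{eq:u}. In the original variables, this is the self-similar solution $s^{-\tau_a}\psi_a(x/s)$ with $s=(T-t)^{-1/\sigma_a}$. Its mass is infinite, since $\tau_a>2$.

\section{Gelation for general data}

We first locate the gelation time on equation \eqref{eq:Psi}. Let $S(t)=\int_\R u(t,n)\,dn$, and recall that $\beta g(z_\infty)=1$.

\begin{lem}\label{lem:T}
There exists $T\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] $\Psi(t,\infty)<\infty$ if and only if $t<T$, and $z\le z_\infty$ on $[0,T]\times\R$.
\item[(ii)] $u\le Cu_0$ locally uniformly in $t\in[0,T)$, and $S(t)\to\infty$ as $t\to T$.
\item[(iii)] If $t>T$, then $z(t,n)$ grows at least exponentially as $n\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E(n)=\int_n^\infty u_0$. Since $g(z)\le z/2$, we have $\partial_n(1/\Psi)\ge-\beta u_0/2$ for $t>0$. Therefore
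\begin{equation}\label{eq:crit}
\Psi(t,\infty)<\infty\quad\Longleftrightarrow\quad\Psi(t,n)E(n)<2/\beta\ \text{ for some }n .
\end{equation}
The set of such times is open in $[0,\infty)$ and contains $0$, so it is an interval $[0,T)$ with $T>0$.

By \eqref{eq:z}, we have $\partial_n\log z\ge\beta g(z)-1$. Once $z(t,\cdot)$ exceeds $z_\infty$, it therefore grows at least exponentially, and $\Psi(t,\infty)=\infty$. As $z(t,0)\ge tu_0(0)$, this shows that $T<\infty$. It also gives $z\le z_\infty$ for $t<T$, and then for $t=T$ by continuity. This proves (i).

For $t<T$, the function $z\le\Psi(t,\infty)u_0$ is integrable. By \eqref{eq:Psit}, $\partial_t\Psi$ is bounded, whence $u\le Cu_0$. The function $S$ is nondecreasing. If it were bounded on $[0,T)$, then $\partial_t\Psi=\exp(\beta\int_0^tU)$ would be bounded on $[0,T)\times\R$, contradicting $\Psi(T,\infty)=\infty$. This proves (ii).

For (iii), suppose that $z(t,\cdot)\le z_\infty$ for some $t>T$. On $[0,z_\infty]$ we have $g(z)\ge cz$, so that $1/\Psi(t,n)\ge cE(n)$. On the other hand, $\Psi(T,n)E(n)\ge2/\beta$ by \eqref{eq:crit}. Hence $\Psi(t,n)/\Psi(T,n)$ is bounded in $n$. But \eqref{eq:Psit} gives $\partial_t\log\Psi=t^{-1}\exp(\beta\int_{-\infty}^nh(z))$, and so
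$$\log\frac{\Psi(t,n)}{\Psi(T,n)}\ge\log\Big(\frac tT\Big)\exp\Big(\beta\int_{-\infty}^nh(z(T,\cdot))\Big).$$
The right-hand side tends to $\infty$, because $h\ge cg$ on $[0,z_\infty]$ and $\Psi(T,\infty)=\infty$. This contradiction shows that $z(t,\cdot)$ exceeds $z_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gel}]
We know that $\int_\R k_0=\infty$. By \eqref{eq:formula} and Lemma~\ref{lem:T}, the integral $\int_\R k(t,\cdot)$ is infinite for $t\le T$ and finite for $t>T$. By \eqref{eq:k}, it follows that $e^{-\beta n}u(t,n)\to0$ as $n\to\infty$ if and only if $t\le T$. Lemmas~\ref{lem:lagr} and~\ref{lem:ode} then show that no solution has mass $1$ at a time $t>T$.

To construct the solution, define $X$ and $F$ on $[0,T]$ by \eqref{eq:XF}, with $F(t,0)=1$ and $F=0$ for $x\ge X(t,\infty)$. For $t>0$,
\begin{equation}\label{eq:Xn}
q(z)\le\partial_n\log X=1-\frac k{1+\beta}\le1 .
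\end{equation}
So $F(t,\cdot)$ is continuous, nonincreasing from $1$ to $0$, and locally Lipschitz on $(0,X(t,\infty))$. It is therefore the tail of a density $f(t,\cdot)$ with mass $1$. Monotonicity in $x$ and the continuity of $u$ show that $F$ is continuous in $(t,x)$.

By \eqref{eq:A} and \eqref{eq:u}, we have $\partial_tX=XA(t,X)$. For $\varepsilon>0$, the function $(F/x-\varepsilon)_+$ is thus a locally Lipschitz solution of \eqref{eq:transport} for $t>0$. Letting $\varepsilon\to0$ yields \eqref{eq:weak}. The claims on $M=\beta S/(1+\beta)$ follow from Lemma~\ref{lem:T}~(ii).

Now take any solution, and let $j=A(x^2f+F)$. We have
$$A=x^\beta m-\beta\int_0^xy^{\beta-1}m\,dy=\beta\int_0^xy^{\beta-1}F\,dy-x^\beta F .$$
As $A$ is nondecreasing in $x$, we deduce that
$$\partial_tA=\beta\int_0^xy^{\beta-1}j\,dy-x^\beta j\le(1+\beta)A^2 .$$
Hence, if $M(t_0)<\infty$, then $A$ is bounded on some $[t_0,t_1]\times(0,\infty)$ with $t_1>t_0$. On that interval $\int_R^{2R}j\,dx/x\le CF(t,R)$, which tends to $0$ boundedly as $R\to\infty$. By \eqref{eq:weak}, the mass is constant on $[t_0,t_1]$.

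Let $t_0$ be the supremum of the times at which this solution has mass $1$. By Lemmas~\ref{lem:lagr} and~\ref{lem:ode}, it coincides with the one constructed above before $t_0$. If it is defined beyond $t_0$ and $t_0<T$, then they also coincide at $t_0$ by continuity of $m$. In particular $M(t_0)<\infty$, and the mass stays equal to $1$ after $t_0$, a contradiction.
\end{proof}

\section{Convergence to the profile}\label{sec:conv}

This section proves Theorem~\ref{th:conv}. We assume that $F_0$ has index $a\in(\beta,\infty]$ and use the notation of Section~\ref{sec:profiles}. For large $n$, equation \eqref{eq:z} is close to \eqref{eq:Z}. We show that $z(T,\cdot)$ tends to the unstable equilibrium $z_a$, and that for $t$ slightly smaller than $T$, the function $z(t,\cdot)$ leaves it along the orbit $Z$.

\subsection{At the gelation time}

We smooth $u_0$ by setting
$$\log v(n)=\frac\mu2+\int_n^{n+1}\log u_0,\qquad w(t,n)=v(n)\Psi(t,n).$$
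By Lemma~\ref{lem:index}, we have $z/w=u_0/v\to1$ and $(\log v)'\to-\mu$ as $n\to\infty$. Moreover $\partial_n\log w=(\log v)'+\beta g(z)$. So for each $\delta\in(0,z_a)$ there exist $n_\delta$ and $\eta>0$ such that, for all $t>0$ and $n\ge n_\delta$,
\begin{equation}\label{eq:trap}
w\le z_a-\delta\ \Longrightarrow\ \partial_n\log w\le-\eta,\qquad\quad w\ge z_a+\delta\ \Longrightarrow\ \partial_n\log w\ge\eta .
\end{equation}

\begin{lem}\label{lem:atT}
We have $z(T,n)\to z_a$ as $n\to\infty$, and $F(T,\cdot)$ has index $\tau_a-2$.
\end{lem}

\begin{proof}
If $w(T,n)\le z_a-\delta$ for some $n\ge n_\delta$, then $z(T,\cdot)$ decays exponentially, so $\Psi(T,\infty)<\infty$ by \eqref{eq:Psit}. If $w(T,n)\ge z_a+\delta$ for some $n\ge n_\delta$, then $z(T,\cdot)$ is unbounded. Both are excluded by Lemma~\ref{lem:T}~(i). Thus $z(T,n)\to z_a$, and \eqref{eq:formula} gives
\begin{equation}\label{eq:uT}
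\log\frac{u(T,n')}{u(T,n)}=(\lambda+o(1))(n'-n)+o(1)\qquad\text{as }n,n'\to\infty .
\end{equation}
The index of $F(T,\cdot)$ follows from Lemma~\ref{lem:index} and \eqref{eq:lambda}.
\end{proof}

In particular $u(T,n)\to\infty$. The typical size \eqref{eq:s} is therefore well defined. It equals $X(T,N(t))$, where $N(t)\to\infty$ and
\begin{equation}\label{eq:N}
(T-t)\,u(T,N(t))=1,\qquad s(t)^{1+\beta}=\frac{e^{N(t)}}{T-t}.
\end{equation}

\subsection{Before the gelation time}

\begin{lem}\label{lem:conv}
As $t\to T$, we have $z(t,N(t)+\cdot)\to Z$ locally uniformly, and
$$(T-t)\,u(t,N(t)+\cdot)\to V$$
locally uniformly and in $L^1(\R)$. Moreover $z(t,N(t)+n)\le Ce^{-cn}$ for $n\ge0$ and $t$ close to $T$.
\end{lem}

\begin{proof}
We determine in turn the shape, the amplitude and the position.

\emph{Shape.} Take $\delta=z_a/2$ in \eqref{eq:trap}, and $n_0\ge n_\delta$ such that $w(T,\cdot)>z_a/2$ on $[n_0,\infty)$. For $t<T$ close to $T$, we have $w(t,n_0)>z_a/2$ and $w(t,\infty)=0$. Let $N_1=N_1(t)$ be the first point after $n_0$ where $w(t,\cdot)=z_a/2$. By continuity, $N_1\to\infty$ as $t\to T$. By construction and by \eqref{eq:trap},
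\begin{equation}\label{eq:bounds}
z(t,\cdot)\ge c\ \text{ on }[n_0,N_1],\qquad z(t,N_1+n)\le Ce^{-\eta n}\ \text{ for }n\ge0 .
\end{equation}
Let $r_1$ be such that $Z(r_1)=z_a/2$. Integrating \eqref{eq:z} gives
\begin{equation}\label{eq:zint}
\log\frac{z(t,N_1+n)}{z(t,N_1)}=\log\frac{u_0(N_1+n)}{u_0(N_1)}+\beta\int_{N_1}^{N_1+n}g(z).
\end{equation}
The function $g$ is $1$-Lipschitz in the variable $\log z$, since $zg'=h\le1$. Lemma~\ref{lem:index} and Gronwall's lemma then show that $z(t,N_1+\cdot)\to Z(r_1+\cdot)$ locally uniformly. Comparing \eqref{eq:formula} with \eqref{eq:V}, we get
\begin{equation}\label{eq:shape}
\frac{u(t,N_1+n)}{u(t,N_1)}\to\frac{V(r_1+n)}{V(r_1)}\qquad\text{locally uniformly in }n.
\end{equation}
By \eqref{eq:formula} and \eqref{eq:bounds}, the left-hand side is at most $Ce^{-c|n|}$ for $n\ge n_0-N_1$. To the left of $n_0$ we have $u(t,n)\le e^{\beta n}$. Since $S(t)\to\infty$, it follows that $u(t,N_1)\to\infty$. Hence \eqref{eq:shape} also holds in $L^1(\R)$ and in $L^2(\R)$.

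\emph{Amplitude.} Integrating \eqref{eq:u} and \eqref{eq:wave} over $\R$, we obtain
$$S'=\frac\beta2S^2-\int_\R u^2,\qquad \int_\R V=\frac\beta2\Big(\int_\R V\Big)^2-\int_\R V^2 .$$
By the first step, $S'/S^2\to1/\int_\R V$. As $1/S\to0$, this gives $(T-t)S(t)\to\int_\R V$. Therefore $(T-t)u(t,N_1+\cdot)\to V(r_1+\cdot)$, locally uniformly and in $L^1(\R)$.

\emph{Position.} It remains to show that $N_1-N\to r_1$. By \eqref{eq:u}, we have $\partial_tU\le\beta U^2/2$. If $\beta(T-t)U(t,n)\le1$, then $U(\cdot,n)\le2U(t,n)$ on $[t,T]$, and so
$$1\le\frac{u(T,n)}{u(t,n)}\le\exp\big(2\beta(T-t)U(t,n)\big).$$
We apply this at $n=N_1-L$, with $L$ large and fixed. Together with \eqref{eq:uT}, it shows that all limit points of $(T-t)u(T,N_1)$ lie between
$$e^{\lambda L}V(r_1-L)\qquad\text{and}\qquad e^{\lambda L}V(r_1-L)\,e^{2\beta W(r_1-L)} .$$
Both bounds tend to $e^{\lambda r_1}$ as $L\to\infty$. By \eqref{eq:N}, we get $u(T,N_1)/u(T,N)\to e^{\lambda r_1}$, and \eqref{eq:uT} gives $N_1-N\to r_1$.
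\end{proof}

\subsection{Back to the original variables}

Set $\xi_t(n)=X(t,N(t)+n)/s(t)$. By \eqref{eq:XF}, \eqref{eq:A}, \eqref{eq:N} and Lemma~\ref{lem:conv}, we have locally uniformly in $n$
\begin{equation}\label{eq:back}
\xi_t(n)\to\xi(n),\qquad (T-t)\,s^\beta F\big(t,s\,\xi_t(n)\big)\to\Phi(\xi(n)),
\end{equation}
and
$$\int_0^{\xi_t(n)}\xi^{1+\beta}\widehat f\,d\xi=\frac{T-t}{1+\beta}\,(\beta U-u)(t,N+n)\to\frac{(\beta W-V)(n)}{1+\beta}=\int_0^{\xi(n)}\xi^{1+\beta}\psi_a\,d\xi .$$
The integrals over $(0,\infty)$ converge too, because $(T-t)S\to\int_\R V$. The distribution functions are monotone and their limit is continuous, so the convergence is uniform. Theorem~\ref{th:conv} is proved.

\section{Sharper convergence for thin tails}

We now prove Theorem~\ref{th:thin}, so that $a=\infty$ and $\mu=1$. The function
$$\varepsilon(n):=1+\beta-k_0(n)=(1+\beta)(\log X_0)'(n)$$
measures the distance between \eqref{eq:z} and \eqref{eq:Z}. The improvement over Theorem~\ref{th:conv} comes from the fact that it is nonnegative.

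\subsection{Convergence of the density}

By Lemma~\ref{lem:index},
$$\int_n^{n+1}\varepsilon=1+\log\frac{u_0(n+1)}{u_0(n)}\to0\qquad\text{as }n\to\infty .$$
With \eqref{eq:formula} and Lemma~\ref{lem:conv}, this gives $k(t,N+\cdot)\to(1+\beta)/(1+Z)$ in $L^1_{loc}(\R)$.

On compact sets of $n$, estimate \eqref{eq:Xn} shows that $1+\beta-k(t,N+\cdot)$ and $\xi_t'$ are bounded above and below by positive constants. By \eqref{eq:density} and \eqref{eq:back}, it follows that $\widehat f(t,\xi_t(\cdot))\to\psi_\infty(\xi(\cdot))$ in $L^1_{loc}(\R)$. Since $\psi_\infty$ is continuous on $(0,\xi_\infty)$, a change of variables yields $\widehat f(t,\cdot)\to\psi_\infty$ in $L^1_{loc}(0,\xi_\infty)$.

These functions are nonnegative, and their moments of order $1+\beta$ converge by Theorem~\ref{th:conv}. Hence the convergence holds in $L^1(\xi^{1+\beta}d\xi)$.

\subsection{The typical size}

\begin{lem}\label{lem:rate}
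If $\varepsilon\in L^2(0,\infty)$, then $u(T,n)\sim Ce^{\lambda n}X_0(n)^{-(1+\beta)\lambda\omega}$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $d(n)=\log(z(T,n)/z_\infty)$, which tends to $0$ by Lemma~\ref{lem:atT}. By \eqref{eq:z} and \eqref{eq:gh},
$$d'=\beta\big(g(z)-g(z_\infty)\big)+\varepsilon=(\lambda+o(1))\,d+\varepsilon .$$
Integrating from $+\infty$, we find $|d(n)|\le\int_n^\infty e^{-\lambda(n'-n)/2}\varepsilon(n')\,dn'$ for large $n$. Thus $d\in L^2(0,\infty)$.

Next, $h'(z)=q(z)g(z)/z^2$ and $g'(z)=h(z)/z$. Since $\lambda=(1+\beta)q_\infty-1$, we get
$$\frac{h'(z_\infty)}{g'(z_\infty)}=\frac{1-q_\infty}\lambda=\lambda\omega .$$
By Taylor's formula,
$$\beta h(z)=\lambda+\lambda\omega\,\beta\big(g(z)-g(z_\infty)\big)+O(d^2)=\lambda+\lambda\omega\,(d'-\varepsilon)+O(d^2).$$
Inserting this in \eqref{eq:formula} gives the result.
\end{proof}

Together with \eqref{eq:N} and \eqref{eq:lambda}, the lemma yields
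\begin{equation}\label{eq:srate}
s(t)\sim C\,(T-t)^{-1/\sigma_\infty}X_0(N(t))^{\omega}.
\end{equation}
Also, $N(t)\sim\lambda^{-1}|\log(T-t)|$ by \eqref{eq:uT}.

In case (ii), we have $n=\log(x/F_0(x))\sim bx^r/r$ at $x=X_0(n)$. Hence $X_0(n)\sim Cn^{1/r}$, and $\varepsilon(n)=O(1/n)$ by \eqref{eq:density}. So \eqref{eq:srate} applies and gives the claim.

In case (i), $X_0$ has a finite limit. Then $\varepsilon$ is bounded and integrable on $(0,\infty)$, and Lemma~\ref{lem:rate} gives $u(T,n)\sim Ce^{\lambda n}$. By \eqref{eq:XF}, this means that $F(T,x)\sim Cx^{2-\tau_\infty}$. The equivalent of $s(t)$ then follows from \eqref{eq:s}.

Finally, the right end of the support is $X(t,\infty)$, and $\partial_n\log X\le z+\varepsilon$ by \eqref{eq:formula} and \eqref{eq:Xn}. For fixed $L>0$, Lemma~\ref{lem:conv} gives
$$0\le\log\frac{X(t,\infty)}{X(t,N+L)}\le Ce^{-cL}+\int_{N+L}^\infty\varepsilon .$$
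Letting $t\to T$ and then $L\to\infty$, we deduce from \eqref{eq:back} that $X(t,\infty)/s(t)\to\xi_\infty$. This completes the proof of Theorem~\ref{th:thin}.

\section{Necessity of the tail condition}

In Theorem~\ref{th:nec}, statement (ii) implies (i) by Theorem~\ref{th:conv}. We now assume (i). The plan is to read \eqref{eq:formula} backwards, recovering $z$ from $u$ and then $u_0$ from $z$.

\subsection{Choice of the frame}

We may assume that $\rho$ is continuous on $[0,T)$. Indeed, define $\bar\rho(t)$ by $\int\bar\rho\,(\bar\rho+x)^{-1}d\nu_t=1/2$. This function is continuous, and (i) implies that $\bar\rho/\rho$ has a positive finite limit. So (i) also holds with $\bar\rho$.

Let $\nu$ be the limit measure. For all but countably many $\xi>0$,
$$\frac{\rho^\beta}M\,F(t,\rho\xi)\to\int_\xi^\infty y^{-\beta}\,d\nu(y).$$
For each $n$, the right-hand side minus $e^{-n}\xi$ is strictly decreasing in $\xi$, positive near $0$ and negative at infinity. Hence the point where the left-hand side equals $e^{-n}\xi$ converges to a positive finite limit. This point is $X(t,P(t)+n)/\rho(t)$, where
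$$P(t)=\log\big(\rho(t)^{1+\beta}/M(t)\big).$$
By \eqref{eq:XF} and \eqref{eq:k}, there is thus a function $\widetilde V>0$ such that
\begin{equation}\label{eq:Vtilde}
u(t,P(t)+\cdot)/M(t)\to\widetilde V\qquad\text{locally uniformly.}
\end{equation}
By Fatou's lemma, $\widetilde V$ is integrable. As $\log\widetilde V$ is Lipschitz, $\widetilde V(\infty)=0$. The function $P$ is continuous, and it tends to $\infty$ because $e^{\beta P}\ge u(t,P)\to\infty$.

\begin{lem}\label{lem:q}
As $t\to T$, the function $q(z(t,P(t)+\cdot))$ converges locally uniformly to some $Q:\R\to(0,1]$ with $Q\le C\widetilde V$ on $[0,\infty)$.
\end{lem}

\begin{proof}
We first bound $z$ from below behind $P(t)$. On $[0,t]$ we have $\partial_t\log u\le\beta S(t)$. Hence, by \eqref{eq:Vtilde}, there exists $t_0<T$ such that for $t\in[t_0,T)$,
$$\log\big(1+z(t,P(t))\big)=\int_0^tu(t',P(t))\,dt'\ge\frac{u(t,P(t))}{\beta S(t)}\big(1-e^{-\beta tS(t)}\big)\ge c .$$
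Every $n\in[P(t_0),P(t)]$ equals $P(t')$ for some $t'\in[t_0,t]$, and $z$ increases in time. So $z(t,\cdot)\ge c$ on $[P(t_0),P(t)]$.

Write $h(z)=H(q(z))$, where $H$ is continuous and strictly increasing on $[0,1]$. By \eqref{eq:formula}, the functions $\log q(z(t,P(t)+\cdot))$ are uniformly Lipschitz. Any sequence of times tending to $T$ therefore has a subsequence along which $q(z(t,P(t)+\cdot))$ converges locally uniformly to some $Q:\R\to(0,1]$. By \eqref{eq:formula} and \eqref{eq:Vtilde},
$$\big(\log(Q/\widetilde V)\big)'=-\beta H(Q)\ \text{ on }\R,\qquad Q\ge c\ \text{ on }(-\infty,0].$$
In particular $Q\le C\widetilde V$ on $[0,\infty)$.

It remains to see that this limit is unique. Let $Q_1$ and $Q_2$ be two limits, and $\Delta=\log(Q_1/Q_2)$. Then $\Delta'=-\beta(H(Q_1)-H(Q_2))$, so $|\Delta|$ is nonincreasing. If $\Delta\not\equiv0$, then $|\Delta|$ is bounded away from $0$ near $-\infty$. Since $Q_1,Q_2\in[c,1]$ there, so is $|H(Q_1)-H(Q_2)|$. It follows that $|\Delta|\to\infty$ at $-\infty$, which contradicts $Q_1,Q_2\in[c,1]$.
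\end{proof}

\subsection{Recovering the initial tail}

Choose $n_1\ge0$ such that $Q\le1/2$ on $[n_1,\infty)$. By Lemma~\ref{lem:q}, the function $z(t,P(t)+n_1+\cdot)$ converges locally uniformly on $[0,\infty)$ to a positive integrable function $\widetilde Z$. Integrating \eqref{eq:z} as in \eqref{eq:zint}, we get for every $r\ge0$
$$\frac{u_0(P(t)+n_1+r)}{u_0(P(t)+n_1)}\to\chi(r):=\frac{\widetilde Z(r)}{\widetilde Z(0)}\exp\Big(-\beta\int_0^rg(\widetilde Z)\Big).$$
Since $P$ is continuous on $[0,T)$ and tends to $\infty$, this means that $u_0(n+r)/u_0(n)\to\chi(r)$ as $n\to\infty$.

The function $\chi$ is continuous and satisfies $\chi(r+r')=\chi(r)\chi(r')$, so $\chi(r)=e^{-\mu r}$ for some $\mu\in\R$. It is integrable, whence $\mu>0$, and \eqref{eq:k} gives $\mu\le1$. By Lemma~\ref{lem:index}, the tail $F_0$ has index $a=(\beta+\mu)/(1-\mu)\in(\beta,\infty]$. Theorem~\ref{th:nec} is proved.

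\end{document}
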